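\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Exact instantons and decay rates of persistent currents in a cold atom Josephson ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the semiclassical decay problem for a current-carrying state of a ring condensate closed by a Josephson junction, keeping the full retardation due to phonons. For every junction strength and rotation rate, and every temperature in the tunneling regime, we find the instanton and evaluate its action and fluctuation determinant exactly. We prove that the periodic instanton is unique and that the crossover to thermal activation is always continuous. At zero temperature the rate, including its prefactor, is expressed through the persistent current and the frequencies of small oscillations.
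\end{abstract}

\maketitle

A persistent current in a ring with a weak link can decay at zero temperature by Macroscopic Quantum Tunneling (MQT) of the phase across the link. The tunneling phase drags other degrees of freedom with it, so its action is nonlocal in time \cite{CL,Weiss}. For such actions the tunneling trajectory, or bounce, is rarely known in closed form, and the prefactor of the rate is harder still to obtain. Ring-shaped atomic condensates with weak links \cite{exp} pose this problem in a clean form, because their environment is known: it consists of the sound modes of the ring.

Solenov and Mozyrsky \cite{SM} derived the effective action of such a ring. They found the decay exponent near the instability threshold, where retardation can be neglected. Farther from threshold they used a trial trajectory, and they estimated the prefactor in order of magnitude. Earlier, Hekking and Glazman \cite{HG} had treated a long superconducting loop at degeneracy with a trial instanton, and B\"uchler, Geshkenbein and Blatter \cite{BGB} had described phase slips at a moving impurity by kink--antikink pairs. Later work addressed coherent tunneling between degenerate states \cite{coh} and studied the decay numerically \cite{num}. An exact bounce is known for the infinite system \cite{Korshunov}, where the equation of motion is that of Peierls and Nabarro \cite{Toland}, and an exact kink is known for a related nonlocal equation \cite{AP}. To our knowledge, neither the bounce nor its determinant has been found for a finite ring away from these limits.

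In this Letter we obtain both, for all parameters of the model of Ref.~\cite{SM}. We first show that any nonconstant saddle point with one unstable direction is given by an elliptic function. We then prove that each barrier has exactly one such saddle below a crossover temperature, and none above it. Next we solve the fluctuation problem and obtain the rate at finite temperature, Eq.~(\ref{rateT}). Its zero temperature limit is stated in Eqs.~(\ref{B0}, \ref{rate0}). The results are exact at one-loop order, that is, up to relative corrections to the rate that vanish in the weak interaction limit.

We consider bosons of mass $m$, line density $\rho$ and interaction constant $\lambda$ on a ring of circumference $L$, with Josephson energy $\rho t$. The sound velocity is $c=(\rho\lambda/m)^{1/2}\gg t$, and $\hbar=k_B=1$. We measure imaginary time $s$ in units of $L/2c$. Its period is then $\beta=2c/LT$, and the Matsubara frequencies are multiples of $\nu=2\pi/\beta$. The action of the phase difference $\phi$ across the junction \cite{SM} is $(\eta/2){\cal S}$, where
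\begin{equation}\label{action}
{\cal S}=\int_0^\beta\! ds\left[\tfrac12(\phi-\phi_0)K(\phi-\phi_0)-\alpha\cos\phi\right],\qquad K(k)=k\coth k .
\end{equation}
Here $K$ multiplies $e^{iks}$ by $K(k)$, $\eta=(\rho/m\lambda)^{1/2}\gg1$, and $\phi_0$ is proportional to the rotation frequency. The bare coupling is $\alpha_0=mtL$. We cut off the frequencies at $|k|=\pi M$, with $M\gg\alpha_0$, and express all results through the coupling reduced by its Debye--Waller factor \cite{HG},
\begin{equation}\label{DW}
\alpha=\alpha_0M^{-1/\pi\eta}.
\end{equation}
The difference $\alpha_0-\alpha=O(1/\eta)$ will be restored together with the determinant.

Static phases see the potential $V(\phi)=\frac12(\phi-\phi_0)^2-\alpha\cos\phi$, which can have barriers only for $\alpha>1$. We may reflect $\phi$ and $\phi_0$, or shift both by $2\pi$. Any barrier between two minima of unequal depth can thus be placed at $\phi_t\in(\pi/2,\pi)$, with
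\begin{equation}\label{range}
\pi<\phi_0<\phi_{\rm cr}=\sqrt{\alpha^2-1}+\arccos(-1/\alpha).
\end{equation}
The upper minimum is then at $\phi_m\in(0,\phi_t)$. For example, the first current-carrying state of a ring at rest corresponds to $\phi_0=2\pi$. We write $j=\alpha\sin\phi_m=\phi_0-\phi_m$ for the current and $C=\alpha\cos\phi_m>-1$. The zeros of $K(k)+C$ are $\pm i\kappa_n$, where
\begin{equation}\label{modes}
\kappa_n\cot\kappa_n=-C,\qquad n\pi<\kappa_n<(n+1)\pi,\qquad n=0,1,\dots
\end{equation}
These are the frequencies of small oscillations. We denote the lowest by $\kappa=\kappa_0$ and define $\theta>0$ by
\begin{equation}\label{theta}
\tanh\theta=\kappa/j .
\end{equation}
This is possible because $j>\kappa$. Indeed, the function $y+\arg(C+iy)$ equals $\pi$ at $y=\kappa$ and $\phi_0$ at $y=j$, and it increases between these points, since $C^2+y^2>1$ there.

The decay rate is defined, as usual, by the imaginary part of the free energy \cite{CC,Affleck}. In the tunneling regime,
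\begin{equation}\label{def}
\Gamma=\frac{2c}{L}\left(\frac{\eta\|\phi'\|^2}{4\pi}\right)^{1/2}\left|\frac{\det' H}{\det(K+C)}\right|^{-1/2}e^{-B},\qquad B=\frac\eta2\left[{\cal S}-\beta V(\phi_m)\right].
\end{equation}
Here $\phi(s)$ is a nonconstant periodic stationary path whose fluctuation operator $H=K+\alpha\cos\phi$ has one negative eigenvalue. The primed determinant omits the zero mode, and $\|\phi'\|^2=\int_0^\beta\phi'^2ds$. We will show that, as $T\to0$, throughout the range (\ref{range}),
\begin{align}
\phi(s)&=\phi_m+2\arg\left[\cosh\kappa s+\cosh(\theta+i\kappa)\right],\label{bounce}\\
B&=2\eta\int_0^\kappa\! dx\,\re\left[K(\theta+ix)-K(\theta)-K(ix)+1\right],\label{B0}\\
\Gamma&=\frac{2c}{L}\,\kappa\sinh\theta\,\sqrt{\frac{2\eta}{\pi}(2\kappa-\sin2\kappa)}\;e^{-B}\lim_{M\to\infty}M^{-2\kappa/\pi}\prod_{n=1}^{M}\frac{\kappa_n+\kappa}{\kappa_n-\kappa}.\label{rate0}
\end{align}

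We start at finite $\beta$ and remove the nonlocality by passing to complex time. Stationary paths are smooth, since $K$ is elliptic of order one. Expand $\phi-\phi_0=\sum_ka_ke^{iks}$ and set
\begin{equation}\label{pdef}
p(z)=-\frac12\sum_k a_k\frac{k}{\sinh k}\,e^{ikz},\qquad\text{so that}\qquad \phi(s)=\phi_0-2\im\int_0^{s+i}\!p\,dz .
\end{equation}
The function $p$ is analytic for $|\im z|<1$, smooth up to the edges, and real on the real axis. With the notation $p_\pm(s)=p(s\pm i)$ we have $\phi'=i(p_+-p_-)$ and $K(\phi-\phi_0)=-(p_++p_-)$. The equation of motion is therefore
\begin{equation}\label{eom}
p_++p_-=\alpha\sin\phi\equiv J .
\end{equation}
In the same way, let $f$ be analytic in the strip and periodic up to a constant factor. Then $\xi=i(f_+-f_-)$ satisfies $H\xi=0$ when
\begin{equation}\label{lin}
f_+'+f_-'=i\alpha\cos\phi\,(f_+-f_-).
\end{equation}

Equation (\ref{lin}) has the two periodic solutions
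\begin{equation}
f_1=p,\qquad f_2=p''-2p^3 .
\end{equation}
The first generates time translations. The second generates the modified Korteweg--de Vries flow and reflects the known integrability of the boundary sine-Gordon model \cite{bsg}. To check it, use $p_\pm=(J\mp i\phi')/2$, which gives
\[
i(f_{2+}-f_{2-})=\phi'''+\tfrac12\phi'^3-\tfrac32J^2\phi',\qquad
f_{2+}+f_{2-}=\alpha\cos\phi\,\phi''+\tfrac12J\phi'^2-\tfrac12J^3 .
\]
The derivative of the second expression is $\alpha\cos\phi$ times the first.

Suppose now that $\phi$ is nonconstant and that $H$ has at most one negative eigenvalue. We show that $p$ obeys an ordinary differential equation. Such a reduction is known for the Benjamin--Ono equation \cite{AT}; here it follows from counting nodal domains of a harmonic extension, a tool used, e.g., in Ref.~\cite{FL}. Let $f$ be a nonconstant real combination of $f_1$ and $f_2$. The function $U=\im f(s+iy)$ is harmonic on the cylinder $0<y<1$ and vanishes at $y=0$. By Eq.~(\ref{lin}), $\partial_yU+\alpha\cos\phi\,U=0$ at $y=1$. Hence the quadratic form
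\[
q[u]=\iint|\nabla u|^2ds\,dy+\int\alpha\cos\phi\;u(s,1)^2ds
\]
vanishes on all combinations of the restrictions of $U$ to its nodal domains. If there were three domains, we could combine two of them into $u\neq0$ whose boundary value $u_1=u(\cdot,1)$ is orthogonal to the lowest mode of $H$. The Dirichlet principle gives $0=q[u]\geq\langle u_1,Hu_1\rangle\geq0$, and equality forces $u$ to be harmonic. This is impossible, since $u$ vanishes on the third domain. So $U$ has at most two nodal domains.

It follows that $f'$ has at most two real zeros per period. Indeed, a zero of order $r$ sends $r$ nodal lines into the cylinder, and the total number of these lines is even. Three zeros would thus produce at least four sectors of alternating sign along $y=0$. On shrinking this circle to a point, the Jordan curve theorem shows that such sectors belong to at least three domains.

In particular, $p$ has one rising and one falling branch per period. Since $\oint f_2\,dp=0$, the function $f_2$ takes the same value on both branches at some intermediate level of $p$. So there are points $s_1\neq s_2$ with $p(s_1)=p(s_2)$, $f_2(s_1)=f_2(s_2)$ and $p'(s_1)\neq0$. Choose $A$ such that $f=f_2-Ap$ has $f'(s_1)=0$. Rolle's theorem supplies another zero of $f'$ in each of the two arcs between $s_1$ and $s_2$. Therefore $f$ is constant. Integrating once, we find that $p'^2$ is a monic quartic polynomial in $p$ with no cubic term.

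The quartic has four distinct real roots, because $p$ oscillates between two simple roots. Thus $p$ is an elliptic function with periods $\beta$ and $2iw$. Its two poles lie on $\im z=w>1$ and have residues $\pm1$. The absence of a cubic term means that its Laurent series have no constant term. Up to a time translation,
\begin{equation}\label{p}
p(z)=\zeta(\ell)+\zeta(z-iw-\ell/2)-\zeta(z-iw+\ell/2),\qquad 0<\ell<\beta .
\end{equation}
Here and below $\wp$, $\zeta$ and $\sigma$ are the Weierstrass functions with these periods \cite{WW}. We also use the $\beta$-periodic function $Z(x)=\zeta(x)-2x\zeta(\beta/2)/\beta$, for which
\begin{equation}\label{Z}
Z(x+2iw)=Z(x)-i\nu,\qquad Z(x-iw)=\frac{i\nu}{2}+\nu\sum_{n\geq1}\frac{\sin n\nu x}{\sinh n\nu w}\quad(|\im x|<w).
\end{equation}

To see when Eq.~(\ref{p}) solves Eq.~(\ref{eom}), put $d=w-1$ and $\gamma=\ell/2+id$, so that $p_+=\zeta(\ell)+\zeta(s-\gamma)-\zeta(s+\bar\gamma)$. Consider
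\begin{equation}\label{F}
F(s)=2i\left[\zeta(s-\gamma)-\zeta(s+\gamma)+\zeta(\ell)+\zeta(2id)\right]
=\frac{2i\,\sigma(2\gamma)}{\sigma(\ell)\sigma(2id)}\,\frac{\sigma(s+\bar\gamma)\sigma(s-\bar\gamma)}{\sigma(s+\gamma)\sigma(s-\gamma)} .
\end{equation}
The two forms agree because they are elliptic functions with the same zeros, poles and residue at $\gamma$. The first gives $\im F=p_++p_-$. The second gives $F'/F=p_--p_+=i\phi'$, so $Fe^{-i\phi}$ is constant. Hence Eq.~(\ref{eom}) holds if and only if $F=\alpha e^{i\phi}$. The modulus and phase of this relation are
\begin{equation}\label{cond}
\alpha^2=4\left[\wp(\ell)-\wp(2i)\right],\qquad \phi_0=\pi+\Theta(\ell),
\end{equation}
where
\begin{equation}\label{Theta}
\Theta(v)=\int_0^2\!dy\left[\zeta(v)-\re\zeta(v+iy)\right]=-\frac12\int_0^2\!\frac{\wp'(v)\,dy}{\wp(v)-\wp(iy)} .
\end{equation}
The modulus follows from $\wp(a)-\wp(b)=-\sigma(a+b)\sigma(a-b)/\sigma^2(a)\sigma^2(b)$. For the phase, Eq.~(\ref{pdef}) at $s=0$ gives
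\[
\phi_0=\arg\sigma(2\gamma)-4\arg\sigma(\gamma)+2\int_0^1p(iy)\,dy\pmod{2\pi}.
\]
Replace the upper limit by $h$ and $d$ by $w-h$. The right side tends to $\pi$ as $h\to0$, where $F(0)\simeq-1/h$. Since $p(ih)=\zeta(\ell)-2\re\zeta(\gamma)$, its derivative in $h$ is $2[\zeta(\ell)-\re\zeta(\ell+2ih)]$. Integration gives Eq.~(\ref{cond}) modulo $2\pi$. The shift and reflection symmetries allow us to drop the multiple of $2\pi$ and to take $\ell\leq\beta/2$. We check below that this choice matches the convention (\ref{range}).

By Eqs.~(\ref{pdef}) and (\ref{Z}), the instanton is
\begin{equation}\label{inst}
\phi(s)=\phi_0-2Z(\ell)+4\sum_{n\geq1}\frac{\sin(n\nu\ell/2)\sinh n\nu}{n\sinh n\nu w}\cos n\nu s .
\end{equation}
Averaging Eq.~(\ref{F}) over a period gives $\bar C\equiv\overline{\alpha\cos\phi}=-2iZ(2i)$. The tunneling exponent is therefore
\begin{equation}\label{BT}
B=\frac{\eta\beta}{2}\left[2Z(\ell)^2-\bar C-V(\phi_m)+2\nu\sum_{n\geq1}\frac{\sin^2(n\nu\ell/2)\sinh2n\nu}{n\sinh^2n\nu w}\right].
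\end{equation}
We will also need the energy ${\cal E}=d{\cal S}/d\beta$. Since $K-kK'=k^2/\sinh^2k$, it equals $2\overline{p^2}-\bar C$. The addition theorem $p^2=\wp(\ell)+\wp(z-iw-\ell/2)+\wp(z-iw+\ell/2)$ then gives
\begin{equation}\label{E}
{\cal E}=2\wp(\ell)+2i\zeta(2i).
\end{equation}

We now count the solutions $(w,\ell)$ of Eq.~(\ref{cond}). Fix $\alpha$ and $\beta$, and let a dot denote $d/dw$. The first equation prescribes $X\equiv\wp(\ell)=\alpha^2/4+\wp(2i)$. Let $e_1>e_2>e_3$ be the values of $\wp$ at the half-periods, and put $E_i=X-e_i$ and $E(y)=X-\wp(iy)\geq E_3$. A root $\ell\leq\beta/2$ exists precisely when $E_1\geq0$, and then
\[
\Theta(\ell)=\int_0^2\frac{\sqrt{E_1E_2E_3}}{E(y)}\,dy .
\]
The series
\[
\wp(x)=\frac{\nu^2}{4}\left[\frac1{\sin^2(\nu x/2)}-\frac13\right]+2\nu^2\sum_{n\geq1}\frac{n(1-\cos n\nu x)}{e^{2n\nu w}-1}
\]
shows term by term that $\dot X>0$, $\dot E(y)\leq\dot X$ and $\dot e_1<0$. Also $\dot e_3>0$, because $e_3=-\nu^2(\vartheta_2^4+\vartheta_3^4)/12$ in terms of theta constants of nome $e^{-\nu w}$. Using $e_1+e_2+e_3=0$, we find that the logarithmic derivative of the integrand is
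\begin{equation}\label{mono}
\frac{\dot X}{2}\sum_i\frac1{E_i}-\frac{\dot e_1}{2}\left(\frac1{E_1}-\frac1{E_2}\right)+\frac{\dot e_3}{2}\left(\frac1{E_2}-\frac1{E_3}\right)-\frac{\dot E(y)}{E(y)}>\frac{\dot X}{2E_3}>0 .
\end{equation}
So $\phi_0$ increases strictly with $w$.

As $w$ runs from $1$ to $\infty$, $E_1$ increases from $-\infty$ to $[\alpha^2-K(\nu)^2]/4$. Solutions thus exist only for $K(\nu)<\alpha$, and they form a single branch that starts from $\phi_0=\pi$ at $E_1=0$. As $w\to\infty$, Eq.~(\ref{inst}) tends to the constant $\pi-\arg\sin(\nu\ell/2+i\nu)\in(\pi/2,\pi)$, and $\bar C\to-K(\nu)<-1$. The branch therefore ends on the barrier top $\phi_t$, at the bias for which $-\alpha\cos\phi_t=K(\nu)$.

Along the branch $V'(\max\phi)<0<V'(\min\phi)$, because by the maximum principle $(K-1)\phi$ is positive at the maximum of $\phi$ and negative at its minimum. The extreme values of $\phi$ can thus never cross a critical point of $V$. The path straddles $\phi_t$ and stays between the two adjacent minima. This confirms our convention and shows that each instanton describes a single phase slip.

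Over the range (\ref{range}), $-\alpha\cos\phi_t$ decreases from $\alpha$ to $1$. We conclude that Eq.~(\ref{cond}) has exactly one solution for $T<T_c$ and none for $T\geq T_c$, where
\begin{equation}\label{Tc}
T_c=\frac{c\,\nu_c}{\pi L},\qquad \nu_c\coth\nu_c=-\alpha\cos\phi_t .
\end{equation}
By Eq.~(\ref{mono}) the solution depends smoothly on the parameters. As $T\to T_c$ we must have $w\to\infty$, since a finite limit would give a solution at $T_c$. The instanton thus shrinks continuously to the static saddle $\phi_t$, which governs thermal activation above $T_c$ and has at least three negative modes below it. The abrupt crossover that is possible in other tunneling problems \cite{Chud} never occurs in this model.

We turn to the prefactor. Following the squared eigenfunction method of soliton theory \cite{AKNS}, we seek solutions of Eq.~(\ref{lin}) as products of Lam\'e functions,
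\begin{equation}
f(z)=\Phi(z-iw+\ell/2)\,\Phi(z-iw-\ell/2),\qquad \Phi(x)=\frac{\sigma(v-x)}{\sigma(v)\sigma(x)}\,e^{x\zeta(v)},
\end{equation}
with $0<v<\beta/2$. One has $\Phi(x+\beta)=e^{\beta Z(v)}\Phi(x)$, and $\Phi(x+2iw)=\chi\Phi(x)$ with a constant $\chi$. Hence $f_+=\Phi(s+\bar\gamma)\Phi(s-\gamma)$ and $f_-=\chi^{-2}\Phi(s+\gamma)\Phi(s-\bar\gamma)$. The addition formula
\[
\zeta(x_1)+\zeta(x_2)+\zeta(x_3)-\zeta(x_1+x_2+x_3)=\frac{\sigma(x_1+x_2)\sigma(x_2+x_3)\sigma(x_3+x_1)}{\sigma(x_1)\sigma(x_2)\sigma(x_3)\sigma(x_1+x_2+x_3)},
\]
taken at $(x-v,\,v,\,\tilde x-x)$, reads
\[
\Phi'(x)+\left[\zeta(x)-\zeta(\tilde x)+\zeta(\tilde x-x)\right]\Phi(x)=-\Phi(x-\tilde x)\Phi(\tilde x).
\]
By Eq.~(\ref{F}), the brackets for $(x,\tilde x)=(s+\bar\gamma,s+\gamma)$ and $(s-\gamma,s-\bar\gamma)$ add up to $-i\alpha\cos\phi$. Exchanging $x$ and $\tilde x$ reverses their sign. Therefore
\[
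f_+'-i\alpha\cos\phi\,f_+=-\chi^{-1}\Phi(2i)R,\qquad f_-'+i\alpha\cos\phi\,f_-=-\chi^{-1}\Phi(-2i)R,
\]
with the same function $R=\Phi(s+\gamma)\Phi(s-\gamma)+\Phi(s+\bar\gamma)\Phi(s-\bar\gamma)$. Since $\Phi(2i)+\Phi(-2i)=2|\Phi(2i)|\sin\Theta(v)$, Eq.~(\ref{lin}) holds whenever $\Theta(v)$ is a multiple of $\pi$. We obtain solutions of $H\xi=0$ with $\xi(s+\beta)=e^{\beta\mu_n}\xi(s)$, where
\begin{equation}\label{mu}
\mu_n=2Z(v_n),\qquad\Theta(v_n)=n\pi,\qquad n=1,2,\dots
\end{equation}
They are nonzero because $f_+$ and $f_-$ have different poles.

Both $\Theta$ and $Z$ decrease from $\infty$ to $0$ on $(0,\beta/2)$. For $\Theta$ this is the estimate (\ref{mono}) with only $X=\wp(v)$ varying. For $Z$, note that $Z'(v)+\wp(v)$ is the mean of $\wp$ on $\im x=w$, which is at most $e_2<\wp(v)$. So the $\mu_n$ are well defined, positive and distinct. At small $v$ we have $\Theta=2Z(v)-\pi/2-\bar Cv/2+O(v^3)$, whence $\mu_n=(n+\frac12)\pi+\bar C/n\pi+O(n^{-2})$. The same expansion holds for $\kappa_n$ with $C$ in place of $\bar C$. Thus
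\begin{equation}\label{b}
\beta(\mu_n-\kappa_n)=b/n+O(n^{-2}),\qquad b=\beta(\bar C-C)/\pi .
\end{equation}

These exponents fix the determinant, as we show by Hill's method \cite{WW}. No completeness assumption is needed. Let $G_k=[K(k-i\partial_s)+C]^{-1}$ and $W=\alpha\cos\phi-C$ act on periodic functions, and define
\[
D(k)=\lim_{M\to\infty}M^{-b}\det{}_M(1+G_kW),
\]
where $\det_M$ keeps the Matsubara frequencies of modulus below $\pi M$. The limit exists because $G_kW$ is Hilbert--Schmidt and its truncated trace is $b\ln M$ plus a convergent part. The function $D$ is even, meromorphic and $\nu$-periodic. Modulo $\nu$, it has at most simple poles at $\pm i\kappa_n$. It vanishes at $\pm i\mu_n$, and at least doubly at $0$. (If some $\mu_n$ coincides with a $\kappa_{n'}$, the null vector removes that pole instead.) With $\mu_0=0$, we claim that
\begin{equation}\label{Hill}
D(k)=\lim_{M\to\infty}M^{-b}\prod_{n=0}^{M}\frac{\cosh\beta\mu_n-\cos\beta k}{\cosh\beta\kappa_n-\cos\beta k}.
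\end{equation}

The left side divided by the right is entire, even and periodic. Consider the lines $\im k=\pi N$ with large integer $N$, on which $|K(k)|\geq|k|$. There the Hilbert--Schmidt norm of $G_kW$ is $O(N^{-1/2})$, and the truncated trace is
\[
\frac b2\int_{-\pi M}^{\pi M}\frac{\tanh x\,dx}{x+i\pi N}+O(1/N)=b\ln\frac MN+o(1)\qquad(M\gg N).
\]
Hence $N^bD\to1$. On the right side, a factor with $n<N$ is $1+O(e^{-\beta\pi(N-n)}/(n+1))$, and a factor with $n\geq N$ is $e^{\beta(\mu_n-\kappa_n)}[1+O(e^{-\beta\pi(n-N)}/n)]$. By Eq.~(\ref{b}) the right side also behaves as $N^{-b}$. The quotient thus tends to $1$ uniformly on these lines. The maximum principle and Liouville's theorem prove Eq.~(\ref{Hill}).

It remains to remove the zero mode. Differentiating the equation of motion with respect to $\nu$ at fixed $\nu s$ gives $K'\phi'=-i\nu H\partial_\nu\phi$, where $K'$ is the multiplier $dK/dk$. So $K'\phi'$ is orthogonal to the kernel of $H$. If this kernel were two dimensional, the antisymmetric operator $K'$ would have no matrix elements within it, and $D$ would be $O(k^4)$. A larger kernel would give $D=O(k^3)$. Both contradict Eq.~(\ref{Hill}), so $\phi'$ is the only zero mode. At small $k$ its eigenvalue becomes, by second order perturbation theory,
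\[
\epsilon(k)\simeq\frac{k^2}{\|\phi'\|^2}\left[\tfrac12\langle\phi',K''\phi'\rangle-\langle K'\phi',H^{-1}K'\phi'\rangle\right].
\]
The bracket equals $\beta\nu^2d^2({\cal S}/\beta)/d\nu^2=\beta^2d{\cal E}/d\beta$. Dividing Eq.~(\ref{Hill}) by $\epsilon(k)$ and letting $k\to0$, we obtain for large $M$
\begin{equation}\label{det}
\frac{\det'H}{\det(K+C)}\simeq\frac{\|\phi'\|^2}{4\sinh^2(\beta\kappa/2)\,d{\cal E}/d\beta}\prod_{n=1}^M\frac{\sinh^2(\beta\mu_n/2)}{\sinh^2(\beta\kappa_n/2)} .
\end{equation}

Since the kernel is always one dimensional, the number of negative modes does not depend on $T$. It is one or two, because $H\to K-K(\nu_c)$ as $T\to T_c$. Equation (\ref{Elow}) below shows that the ratio (\ref{det}) is negative at low $T$. The instanton therefore has exactly one negative mode at all $T<T_c$.

Finally, $\partial B/\partial\ln\alpha=-\pi\eta b/2$, so restoring the bare coupling of Eq.~(\ref{DW}) multiplies $e^{-B}$ by $M^{b/2}$. This cancels the divergence of the product. For all $0<T<T_c$, Eq.~(\ref{def}) becomes
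\begin{equation}\label{rateT}
\Gamma=\frac{2c}{L}\sqrt{\frac{\eta}{\pi}\left|\frac{d{\cal E}}{d\beta}\right|}\,\sinh\frac{\beta\kappa}{2}\;e^{-B}\lim_{M\to\infty}M^{b/2}\prod_{n=1}^M\frac{\sinh(\beta\kappa_n/2)}{\sinh(\beta\mu_n/2)} .
\end{equation}
This has the general form of Miller's periodic orbit formula \cite{Miller}. Here every ingredient is given explicitly, by Eqs.~(\ref{cond}), (\ref{BT}), (\ref{E}) and (\ref{mu}).

To take the limit $T\to0$, write $w=\pi/\tilde\kappa$, $\ell=2\tilde\theta/\tilde\kappa$ and $Q=e^{-\tilde\kappa\beta}$. The Weierstrass functions are analytic in $Q$, with
\[
\zeta(x)=\frac{\tilde\kappa}{2}\coth\frac{\tilde\kappa x}{2}-\frac{\tilde\kappa^2x}{12}-2Q\tilde\kappa(\sinh\tilde\kappa x-\tilde\kappa x)+O(Q^2),\qquad
Z(x)=\frac{\tilde\kappa}{2}\coth\frac{\tilde\kappa x}{2}-\frac{\tilde\kappa x}{\beta}+O(Q).
\]
To first order in $Q$, Eqs.~(\ref{cond}) and (\ref{E}) read
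\begin{align}
\alpha&=\frac{\tilde\kappa\,|\sinh(\tilde\theta+i\tilde\kappa)|}{\sinh\tilde\theta\,\sin\tilde\kappa}\left(1+8Q\sinh^2\tilde\theta\sin^2\tilde\kappa\right),\nonumber\\
\phi_0&=\pi+\tilde\kappa\coth\tilde\theta-\arg\sinh(\tilde\theta+i\tilde\kappa)-2Q\sinh2\tilde\theta\,(2\tilde\kappa-\sin2\tilde\kappa),\label{low}\\
{\cal E}&=\tfrac12\tilde\kappa^2\coth^2\tilde\theta+\tilde\kappa\cot\tilde\kappa+8Q\tilde\kappa^2\sinh^2\tilde\theta-4Q\tilde\kappa(2\tilde\kappa-\sin2\tilde\kappa).\nonumber
\end{align}
At $Q=0$ the first two equations are solved by $(\tilde\kappa,\tilde\theta)=(\kappa,\theta)$, because $\alpha e^{i\phi_m}=-\kappa\cot\kappa+i\kappa\coth\theta$. This solution is smooth in $(\alpha,\phi_0)$, so the Jacobian is nonzero. The implicit function theorem and uniqueness then give $(\tilde\kappa,\tilde\theta)=(\kappa,\theta)+O(Q)$, and Eq.~(\ref{F}) reduces to the bounce (\ref{bounce}).

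The first two terms of ${\cal E}$ are the value of $V(\phi_m)$ for the parameters $\alpha$ and $\phi_0$ stripped of their explicit $Q$ corrections. Using $dV(\phi_m)=j\,d\phi_0-C\,d\ln\alpha$, we find
\begin{equation}\label{Elow}
{\cal E}-V(\phi_m)=8\kappa\sinh^2\theta\,(2\kappa-\sin2\kappa)\,Q+O(Q^2).
\end{equation}
Hence $d{\cal E}/d\beta\simeq-\kappa[{\cal E}-V(\phi_m)]<0$. Next, at $Q=0$ we have $\Theta(v)=y+\arg(C+iy)-\pi$ with $y=\kappa\coth(\kappa v/2)$, so that $\Theta=n\pi$ means $y=\kappa_n$. The expansion of $Z$ then gives
\[
\frac\beta2(\kappa_n-\mu_n)\to\kappa v_n=\ln\frac{\kappa_n+\kappa}{\kappa_n-\kappa},\qquad b\to-\frac{4\kappa}{\pi}.
\]
The remainder in Eq.~(\ref{b}) is uniform in this limit, since $v_n$ is jointly analytic in $Q$ and $1/n$ and $\beta Q\to0$. We may therefore take the limit factor by factor, and Eq.~(\ref{rateT}) becomes Eq.~(\ref{rate0}).

For the exponent we use $\partial B/\partial\ln\alpha=-\pi\eta b/2$ and $\partial B/\partial\phi_0=\eta\beta[Z(\ell)-j/2]$. At $T=0$ these give
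\begin{equation}\label{dB}
dB=2\eta\,(\kappa\,d\ln\alpha-\theta\,d\phi_0).
\end{equation}
Inserting Eq.~(\ref{low}) at $Q=0$, we obtain
\[
\frac{dB}{2\eta}=\re\left[K(\theta+i\kappa)-K(\theta)-K(i\kappa)+1\right]d\kappa+\left[\im K(\theta+i\kappa)-\kappa K'(\theta)\right]d\theta .
\]
This is the differential of Eq.~(\ref{B0}). The constant of integration is fixed at the threshold $\kappa\to0$, where the bounce has amplitude $O(\kappa^2)$ and duration $O(1/\kappa)$, so that $B\to0$. The derivation is complete.

Let us compare with the known limits. Near threshold, $\kappa^2\simeq3[2j(\phi_{\rm cr}-\phi_0)]^{1/2}$ and $j^2\simeq\alpha^2-1$. Equations (\ref{B0}, \ref{rate0}) reduce to
\begin{equation}
B\simeq\frac{4\eta\kappa^5}{45j^2}=3.30\,\eta\,(\alpha^2-1)^{-3/8}(\phi_{\rm cr}-\phi_0)^{5/4},\qquad\Gamma\simeq\omega_0\sqrt{\frac{30B}{\pi}}\,e^{-B},
\end{equation}
with $\omega_0=2c\kappa/L$. These are the standard results for a cubic potential \cite{CL}. For the ring at rest they give $B\simeq1.04\,\eta(\alpha-\alpha_1)^{5/4}$, where $\alpha_1\simeq4.60$. The powers agree with Ref.~\cite{SM}; the coefficients printed in its preprint version, $1.65$ and $2.07$, each differ from ours by a factor of two.

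In the opposite limit, $\alpha\to\infty$ at fixed $\phi_m<\pi/2$, we have $\kappa\simeq\pi-\pi/C$ and $\theta\simeq\pi/j$. The regularized product tends to $1/2$, and
\begin{equation}
\Gamma\simeq\frac{2c}{L}\,\frac{\pi^2\sqrt\eta}{j}\,e^{-B},\qquad B\simeq2\pi\eta\ln\frac{\alpha}{j}.
\end{equation}
This is the power law $j^{2\pi\eta-1}$ of an Ohmic junction \cite{Korshunov,Weiss}. By Eq.~(\ref{DW}) it is independent of $L$ at fixed current and cutoff frequency, as it must be.

Between these limits the exact exponent differs substantially from the variational estimate $B\simeq1.63\,\eta(\alpha-\alpha_1)$ for the ring at rest \cite{SM}. Since $\kappa<\pi$, Eq.~(\ref{dB}) implies $B<2\pi\eta\ln(\alpha/\alpha_1)$, so the growth is only logarithmic. At $\alpha=10.95$, where the next metastable state appears, the estimate exceeds $10\eta$, while the exact exponent is below $5.5\eta$.

Equation (\ref{dB}) also suggests an experimental test. The lowest mode frequency $\omega_0$ and the atom current $I=\eta cj/L$ of the metastable state can both be measured. To leading order in $\eta$,
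\begin{equation}
\frac{\partial\ln\Gamma}{\partial\phi_0}=2\eta\,{\rm artanh}\frac{\eta\omega_0}{2I},\qquad\frac{\partial\ln\Gamma}{\partial\ln t}=-\frac{\eta\omega_0L}{c}.
\end{equation}
The first relation requires no calibration of the barrier.

The usual conditions of the instanton method apply to all these rates. They are asymptotic for $\eta\to\infty$ at fixed $\alpha$, $\phi_0$ and $T/T_c$. They do not cover the narrow windows around $\phi_0=\pi$, $\phi_0=\phi_{\rm cr}$ and $T=T_c$, in which fluctuations are not Gaussian. Also, an isolated ring has a discrete spectrum, so reading $\Gamma$ as an irreversible rate presumes that weak relaxation broadens the final multiphonon levels into a continuum.

In summary, we have found the instanton of the Josephson ring and its fluctuation determinant in closed form, with no approximation to the phonon kernel. The periodic instanton is unique, describes a single phase slip, and merges continuously with the thermal saddle at $T_c$. The resulting rate connects the cubic potential and Ohmic limits. It applies equally to a superconducting loop or a shorted transmission line closed by a junction of negligible capacitance, since these have the same action.

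\begin{thebibliography}{99}
\bibitem{CL} A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) {\bf 149}, 374 (1983).
\bibitem{Weiss} U. Weiss, {\it Quantum Dissipative Systems}, 4th ed. (World Scientific, Singapore, 2012).
\bibitem{exp} K. C. Wright {\it et al.}, Phys. Rev. Lett. {\bf 110}, 025302 (2013); C. Ryu {\it et al.}, Phys. Rev. Lett. {\bf 111}, 205301 (2013).
\bibitem{SM} D. Solenov and D. Mozyrsky, Phys. Rev. Lett. {\bf 104}, 150405 (2010); arXiv:0909.3501. Numerical coefficients are quoted from the preprint.
\bibitem{HG} F. W. J. Hekking and L. I. Glazman, Phys. Rev. B {\bf 55}, 6551 (1997).
\bibitem{BGB} H. P. B\"uchler, V. B. Geshkenbein, and G. Blatter, Phys. Rev. Lett. {\bf 87}, 100403 (2001).
\bibitem{coh} D. Solenov and D. Mozyrsky, arXiv:1005.5487 and arXiv:1009.1901; G. Rastelli, I. M. Pop, and F. W. J. Hekking, Phys. Rev. B {\bf 87}, 174513 (2013); L. Amico {\it et al.}, arXiv:1304.4615.
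\bibitem{num} I. Danshita and A. Polkovnikov, Phys. Rev. A {\bf 85}, 023638 (2012); J. Polo {\it et al.}, Phys. Rev. Lett. {\bf 123}, 195301 (2019).
\bibitem{Korshunov} S. E. Korshunov, Sov. Phys. JETP {\bf 65}, 1025 (1987).
\bibitem{Toland} F. R. N. Nabarro, Proc. Phys. Soc. {\bf 59}, 256 (1947); J. F. Toland, J. Funct. Anal. {\bf 145}, 136 (1997).
\bibitem{AP} G. L. Alfimov and A. F. Popkov, Phys. Rev. B {\bf 52}, 4503 (1995).
\bibitem{CC} C. G. Callan and S. Coleman, Phys. Rev. D {\bf 16}, 1762 (1977).
\bibitem{Affleck} I. Affleck, Phys. Rev. Lett. {\bf 46}, 388 (1981).
\bibitem{bsg} S. Ghoshal and A. Zamolodchikov, Int. J. Mod. Phys. A {\bf 9}, 3841 (1994); P. Fendley, H. Saleur, and N. P. Warner, Nucl. Phys. B {\bf 430}, 577 (1994).
\bibitem{AT} C. J. Amick and J. F. Toland, Acta Math. {\bf 167}, 107 (1991). For solitary waves at finite depth see J. P. Albert and J. F. Toland, Differential Integral Equations {\bf 7}, 601 (1994).
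\bibitem{FL} R. L. Frank and E. Lenzmann, Acta Math. {\bf 210}, 261 (2013).
\bibitem{WW} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chaps. 19--23.
\bibitem{Chud} E. M. Chudnovsky, Phys. Rev. A {\bf 46}, 8011 (1992).
\bibitem{AKNS} M. J. Ablowitz, D. J. Kaup, A. C. Newell, and H. Segur, Stud. Appl. Math. {\bf 53}, 249 (1974).
\bibitem{Miller} W. H. Miller, J. Chem. Phys. {\bf 62}, 1899 (1975).
\end{thebibliography}

\end{document}
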